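\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\req}[1]{(\ref{#1})}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf Exact Power-Law Tail and Zipf Amplitude in a Lattice Model of
City Formation}\\[4pt]
In Ref.~\cite{mmz} Marsili, Maslov and Zhang argued that the city formation
model of Ref.~\cite{zm} becomes stationary once a constant source $s>0$ is
included. On the lattice $\mathbb Z^d$ the populations then obey
\begin{equation}
n_i(t+1)=s+\sum_j p_{ij}\,f_j(t)\,n_j(t),
\label{dyn}
\end{equation}
where $p_{ii}=1-\alpha$, $p_{ij}=\alpha/2d$ for nearest neighbors, and the
$f_j(t)\ge0$ are independent with a common law $P(f)$. They proposed, for $d=2$,
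that the stationary distribution has a tail $n^{-\tau}$, with $\tau=2$ at every
$\alpha$ if $\avg f=1$. Their argument treats large blocks of sites as uncoupled.
It is heuristic and does not give the amplitude of the tail.

We assume that $0<\alpha<1$, that all positive moments of $f$ are finite, and
that $\Prob(f>1)>0$. Let $D_t$ be the diagonal matrix of the factors in time
layer $t$, let $\delta_i$ be the unit row vector at site $i$, and put
\[
\Pi_t=pD_1\,pD_2\cdots pD_t,\qquad Z_t=\delta_0\Pi_t\one,\qquad
\Lambda(\theta)=\lim_{t\to\infty}\frac1t\ln\avg{Z_t^\theta}.
\]
We call the system {\em pinned} if $\Lambda(\theta)<0$ for some $\theta>0$.
When $\avg{1/f}<\infty$ this says exactly that the typical population decays
exponentially in the absence of the source.

We prove three statements about the pinned system, in any dimension.

{\em i)} It has a stationary state, $\Lambda$ has a single positive zero
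$\kappa$, and for any finitely supported weights $w(i)\ge0$, not all zero,
\begin{equation}
\lim_{x\to\infty}x^\kappa\,\Prob\Big(\sum_iw(i)n_i>x\Big)=s^\kappa C_w,
\qquad 0<C_w<\infty .
\label{main}
\end{equation}
Thus $\tau=1+\kappa$, with no logarithmic factor and no log-periodic
oscillation, even if $f$ takes only two values.

{\em ii)} If $\avg f=1$, then $\kappa=1$, and the population of any finite set
$\Omega$ of sites obeys Zipf's law in the form
\begin{equation}
\Prob\Big(\sum_{i\in\Omega}n_i>x\Big)\sim\frac{s\,|\Omega|}{\gamma\,x},\qquad
\gamma=\lim_{t\to\infty}\frac{\avg{Z_t\ln Z_t}}{t},\qquad
0<\gamma<\avg{f\ln f}.
\label{zipf}
\end{equation}
For $d\le2$ every system with $\avg f=1$ is pinned, so \req{zipf} then needs no
further hypothesis.

{\em iii)} If $\avg f\ne1$, then $\tau$ lies strictly farther from $2$ than it
does at $\alpha=0$.

To see what is at issue, consider first $\alpha=0$. Each site then follows a
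scalar affine recursion, a familiar source of power laws \cite{cs}. The theorem of
Kesten and Goldie \cite{kesten,goldie} gives a tail $x^{-\kappa_0}$ with
$\avg{f^{\kappa_0}}=1$, and the amplitude is $s/\avg{f\ln f}$ if $\kappa_0=1$.
It requires $\ln f$ to be non-arithmetic. For the choice $f=0$ or $2$ with equal
probabilities, used in \cite{zm,mmz}, one has $n=s(2^j-1)$ with probability
$2^{-j}$, and $x\,\Prob(n>x)$ oscillates forever. By {\em i)}, an arbitrarily weak
diffusion removes these oscillations. Kesten's theorem and its extensions
\cite{kesten,gl} also treat finitely many coupled sites, and a mean-field version
is solvable \cite{bm}. The matrix theory rests on the compactness of the set of
normalized profiles. This fails on the infinite lattice, where a profile can
spread out or break into distant pieces.

On the infinite lattice $Z_t$ is the partition function of a directed polymer.
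Its exponential decay for $\avg f=1$ and $d\le2$, which for $d=2$ was the first
claim of \cite{mmz}, is now a theorem \cite{cv,lacoin,jl2}, with sharp estimates of
the rate \cite{bn}. The closest results on tails are due to Junk and Lacoin
\cite{jl1,jl2,jl3} and concern the model without source. They bound the tails of
$\sup_tZ_t/\avg{Z_t}$ and, in weak disorder, of $\lim_tZ_t/\avg{Z_t}$ between two
constant multiples of a power. We know of no earlier proof of a power-law tail for
\req{dyn} on $\mathbb Z^d$, nor of an exact asymptotic like \req{main} for a
polymer on $\mathbb Z^d$. We borrow from \cite{jl1} the ideas of restarting at the
highest site and of examining the profile when it first exceeds a level, and from
\cite{cv} the use of fractional moments over time blocks. Tilting by a harmonic
function and applying a maximum principle goes back to Kesten \cite{kesten}.
Compactness will be replaced by the inequality \req{drift} and the recurrence
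estimate \req{rec}.

\medskip
We begin with $\Lambda$ and the stationary state. By linearity we may set $s=1$.
Let $y_t$ be the largest entry of $\delta_0\Pi_t$, so that
$y_t\le Z_t\le(2t+1)^dy_t$. Keeping only the paths through the site of the maximum
shows that $\avg{y_t^\theta}$ is supermultiplicative. Hence $\Lambda$ exists and
\begin{equation}
\avg{y_t^\theta}\le e^{t\Lambda(\theta)} .
\label{fekete}
\end{equation}
The function $\Lambda$ is finite and convex, $\Lambda(\theta)/\theta$ is
nondecreasing, and $\Lambda(1)=\ln\avg f$. For some $t$ we have
$\Prob(y_t>1)>0$, so $\Lambda(\theta)>0$ for large $\theta$. A pinned system
therefore has exactly one positive zero $\kappa$, and $\Lambda<0$ on $(0,\kappa)$.
In particular $\sum_t\avg{Z_t^\theta}<\infty$ for small $\theta$, and
$\sum_tZ_t<\infty$ almost surely. Iterating \req{dyn} and reversing the order of
the layers, we see that from any bounded initial condition the populations
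converge in law to the stationary field $n=\sum_{t\ge0}\Pi_t\one$. We write
\[
S(u)=\sum_iu(i)n_i=\sum_{t\ge0}u\Pi_t\one .
\]

Given the first $t$ layers, $Z_{t+1}/Z_t$ is a convex combination of variables
distributed as $Z_1$. In turn $Z_1$ is a nontrivial average of independent copies
of $f$. Jensen's inequality gives
$\Lambda(\theta)\le\ln\avg{Z_1^\theta}<\ln\avg{f^\theta}$ for $\theta>1$, and the
opposite inequalities for $\theta<1$. So $\kappa>\kappa_0>1$ if $\avg f<1$, and
$\kappa<\kappa_0<1$ if $\avg f>1$. This reduces {\em iii)} to {\em i)}. For
$\avg f=1$ the same argument gives
\begin{equation}
t^{-1}\avg{Z_t\ln Z_t}\le\avg{Z_1\ln Z_1}<\avg{f\ln f}.
\label{gup}
\end{equation}

Next we check which systems are pinned. Suppose $K_0=\avg f+\avg{1/f}<\infty$,
and let $\lambda=\lim t^{-1}\avg{\ln Z_t}$ be the typical growth rate. We use the
martingale argument of \cite{lw}. If the factors in one layer are replaced by $1$,
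then $\ln Z_t$ decreases by $Y=\ln\sum_i\pi_if_i$, where $\pi$ is a probability
vector independent of that layer. The average of $e^{|Y|}$ over the layer is at
most $K_0$. Reveal the layers in order. Each martingale increment $\zeta$ of
$\ln Z_t$ is a difference of two conditional means of such a $Y$, so the
conditional mean of $e^{|\zeta|}$ is at most $K_0^2$. Since
$e^{\theta\zeta}\le1+\theta\zeta+\theta^2e^{|\zeta|}$ for $0<\theta\le1$, we get
\[
\theta\lambda\le\Lambda(\theta)\le\theta\lambda+K_0^2\theta^2 .
\]
Such a system is thus pinned if and only if $\lambda<0$.

Now let $\avg f=1$ and $d\le2$. It is proved in \cite[Sec.~2.3]{jl2} that
$\lambda<0$ under three conditions: $\ln f$ is nonconstant with all exponential
moments, the step distribution of the walk has a tail bounded by a negative power,
and the difference of two independent walks is recurrent. The last two hold for
our kernel $p$. The first holds for $\tilde f=(1+\bar f)/2$, where $\bar f$ is the
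conditional mean of $f$ given whether or not $f>1$. Any concave function has a
mean under $f$ no larger than under $\tilde f$, and $Z_t^\theta$ is concave in each
single factor for $\theta<1$. Replacing the factors one at a time gives
$\Lambda(\theta)\le\tilde\Lambda(\theta)<0$ for small $\theta$. This proves the
last sentence of {\em ii)}, also when $f$ can vanish.

\medskip
We turn to {\em i)}, and show first that a profile cannot be large without having
a high peak. Fix an integer $k\ge2$ with $q=\kappa/k\le1$, and define
\[
N(u)=\sum_i|u(i)|^q,\qquad m(u)=\max_i|u(i)|^q .
\]
A {\em profile} is a row vector $u\ge0$ with $N(u)<\infty$. Both $N$ and $m$ are
subadditive, and the profiles form a separable metric space with distance
$N(u-v)$. Since $\Lambda(q)<0$, by \req{fekete} there is an $L$ for which
$A=\Pi_L$ satisfies $\avg{N(\delta_0A)}\le1/4$. Let $A_1,A_2,\dots$ be the
products over successive blocks of $L$ layers. We study the Markov chain
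$u_j=uA_1\cdots A_j$, and write $N_j=N(u_j)$, $m_j=m(u_j)$. Below, $c$ and $C$ are
positive constants that may change from line to line.

We have $N(uA)\le\sum_iu(i)^q\xi_i$ with $\xi_i=N(\delta_iA)$. The $\xi_i$ have all
moments, and are independent at sites more than $2L$ apart in the maximum norm.
Expand the $l$-th power of this sum. Terms whose sites are all that far apart
contribute at most $4^{-l}N(u)^l$ to the mean. The others contribute at most
$Cm(u)N(u)^{l-1}$, because
$\sum_{|i-i'|\le2L}u(i)^qu(i')^q\le(4L+1)^dm(u)N(u)$. With Young's inequality,
\begin{equation}
\avg{N(uA)}\le\tfrac14N(u),\qquad
\avg{N(uA)^l}\le\tfrac12N(u)^l+C\,m(u)^l\quad(l=k,\,2k).
\label{drift}
\end{equation}

From this we obtain {\em a continuous, translation invariant function $h$ on
profiles such that}
\begin{equation}
\avg{h(uA)}=h(u),\qquad h(ru)=r^\kappa h(u),\qquad
c\,m(u)^k\le h(u)\le N(u)^k .
\label{h}
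\end{equation}
Indeed, let $h_J(u)=J^{-1}\sum_{j<J}\avg{m_j^k}$. By \req{fekete} at
$\theta=\kappa$ and Minkowski's inequality, $\avg{m_j^k}\le N(u)^k$. The function
$h_J^{1/k}$ is monotone, subadditive and bounded by $N$, so it is Lipschitz with
constant $1$. A subsequence of $h_J$ therefore converges pointwise to a
continuous $h$. Since $|\avg{h_J(uA)}-h_J(u)|\le N(u)^k/J$, dominated convergence
gives the first relation in \req{h}. Only the lower bound remains, and by
monotonicity it suffices to show $h(\delta_0)>0$. For $u=\delta_0$ the sequence
$a_j=\avg{N_j^k}$ is submultiplicative, again by Minkowski's inequality. Its
exponential growth rate is $L\Lambda(\kappa)=0$, so $a_j\ge1=a_0$. Summing
\req{drift} gives $CJh_J(\delta_0)\ge\sum_{j<J}(a_{j+1}-a_j/2)\ge J/2$, as needed.

Let $Q$ be the law of the chain reweighted by $h(u_j)/h(u_0)$ up to each time $j$,
and let $\avg{\cdot}_Q$ be its average. Under $Q$ the chain is still Markov and
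never vanishes.

\medskip
We now estimate the chance of reaching a high level. Start the chain at the
weights $w$ of \req{main}. Constants in bounds for this chain may depend on $w$.
For $z\ge1$ let $\sigma$ be the first $j$ with $m_j>z$. The maximal inequality
for the martingale $h(u_j)$ gives $\Prob(\sigma<\infty)\le Cz^{-k}$. Put
\[
B(z)=\sum_j\avg{N_j^{2k};\,j\le\sigma},\qquad
\Gamma(z)=\sup_{0<y\le z}\,y^k\sum_j\Prob(m_j>y),
\]
where a semicolon restricts the average to an event. The first inequality in
\req{drift} gives $\sum_j\Prob(m_j>y)\le C/y$, so $\Gamma(z)$ is finite. Applying
the second on the events $j<\sigma$ and summing over $j$,
\[
B(z)\le C+C\sum_j\avg{m_j^{2k};\,m_j\le z}
\le C+C\,\Gamma(z)\int_0^zy^{k-1}dy\le Cz^k[1+\Gamma(z)] .
\]
Conversely, apply the first inequality in \req{drift} from time $\sigma$ on, and
then H\"older's inequality:
\[
\sum_j\Prob(m_j>z)\le\frac Cz\avg{N_\sigma;\,\sigma<\infty}
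\le\frac CzB(z)^{\frac1{2k}}\,\Prob(\sigma<\infty)^{1-\frac1{2k}}
\le Cz^{-k}[1+\Gamma(z)]^{\frac1{2k}} .
\]
Thus $\Gamma(z)\le\Gamma(1)+C[1+\Gamma(z)]^{1/2k}$. It follows that $\Gamma$ is
bounded and that $B(z)\le Cz^k$.

The terms of the series $B(z)$ tend to zero. Hence
$Q(\sigma>j)\le\avg{N_j^k;j<\sigma}/h(w)\to0$, and
$h(w)=\avg{h(u_\sigma);\sigma<\infty}\le[B(z)\Prob(\sigma<\infty)]^{1/2}$.
Also $\avg{N_\sigma^k}_Q\le B(z)/h(w)$. Altogether, for $z\ge1$,
\begin{equation}
cz^{-k}\le\Prob(\sigma<\infty)\le Cz^{-k},\qquad Q(\sigma<\infty)=1,\qquad
\avg{N_\sigma^k}_Q\le Cz^k .
\label{pass}
\end{equation}

These bounds fix the tail up to constants:
\begin{equation}
cz^{-k}\le\Prob\big(S(w)^q>z\big)\le Cz^{-k}\qquad(z\ge1).
\label{order}
\end{equation}
The lower bound holds because $S(w)^q>z$ when $\sigma<\infty$. For the upper bound
write $S(w)=\sum_jY_j$, where $Y_j$ collects the times $jL\le t<(j+1)L$. Given the
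first $j$ blocks, the $l$-th moment of $Y_j^q$ is at most $C_lN_j^l$. Let $e_j=Y_j^q$
for $j<\sigma$ and $e_j=0$ otherwise, and let $X_j=e_0+\dots+e_j$, $X_{-1}=0$. We
follow Garsia's argument \cite{garsia}. With $l=2k$,
\[
X_J^l\le l\sum_{j\le J}e_jX_j^{l-1}
=l\sum_{j\le J}\big(X_j^{l-1}-X_{j-1}^{l-1}\big)(e_j+\dots+e_J).
\]
Given the first $j+1$ blocks, the mean of the last factor is at most
$e_j+CN_{j+1}1_{\{j+1<\sigma\}}$, by \req{drift}. The supremum $\Xi$ of these
quantities over $j$ obeys $\avg{\Xi^l}\le CB(z)$. So
$\avg{X_J^l}\le l\avg{\Xi X_J^{l-1}}$, and H\"older's inequality gives
$\avg{X_\infty^{2k}}\le Cz^k$. On $\sigma=\infty$ we have $S(w)^q\le X_\infty$.
Markov's inequality and \req{pass} now yield \req{order}.

For $w=\delta_0$, \req{order} implies $\avg{n_i^q;E}\le C\,\Prob(E)^{1-1/k}$ for
every event $E$. Since $S(u)^q\le\sum_iu(i)^qn_i^q$, we get for all profiles and
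all $x>0$
\begin{equation}
\avg{S(u)^q;E}\le CN(u)\,\Prob(E)^{1-1/k},\qquad
\Prob(S(u)>x)\le CN(u)^kx^{-\kappa}.
\label{weak}
\end{equation}
The second inequality follows from the first with $E=\{S(u)>x\}$.

\medskip
To pass from \req{order} to a limit, we show that under $Q$ the profile keeps
returning to one fixed shape. Let $a$ be the smallest point of the support of
$P(f)$, and let $b>1$ be a point of that support. In a pinned system $a<1$. Let
$\Delta_R$ be the diagonal matrix equal to $b$ on the cube $|i|\le R$ and to $a$
outside, and let $T_R=p\Delta_R$.

The symmetric operator $\Delta_R^{1/2}p\Delta_R^{1/2}$ on $\ell^2$ differs from $ap$
by a finite-rank operator, so its spectrum outside $[-a,a]$ consists of isolated
eigenvalues. Let $\mu_R\le b$ be the top of its spectrum. Testing with the
indicator of the cube shows that $\mu_R\to b$ as $R\to\infty$, and we use only
those $R$ with $\mu_R>1$. We have $\mu_R<b$, since $p$ has no fixed vector in
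$\ell^2$. By the Perron--Frobenius theorem $\mu_R$ is simple, with a nonnegative
eigenvector that is positive on the cube. Because $p_{ii}>0$, the rest of the
spectrum has strictly smaller modulus. Therefore
\begin{equation}
\mu_R^{-t}\,uT_R^t\longrightarrow c_R(u)\,\phi_R ,
\label{pf}
\end{equation}
where $\phi_R\ge0$, $\phi_R(0)>0$, and $c_R$ is a bounded nonnegative linear
functional with $c_R(\delta_0)>0$. So far the convergence is in $\ell^2$. It also
holds in the distance $N$, uniformly for $N(u)$ bounded, and $N(\phi_R)<\infty$.
To see this, write
\[
uT_R^t=u(ap)^t+\sum_{j<t}uT_R^{t-1-j}(T_R-ap)(ap)^j .
\]
The vectors $uT_R^{t-1-j}(T_R-ap)$ are supported in the cube, where the two notions
of convergence agree. Also $N(vp^j)\le(2j+1)^dN(v)$ and $a<\mu_R$. After division
by $\mu_R^t$ the terms are thus dominated in $N$ by a summable sequence.

Fix one such $R_0$ and put $\phi=\phi_{R_0}$, $\mu=\mu_{R_0}$. Let $U_\eta$ consist
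of all translates and positive multiples of the profiles $v$ with
$N(v-\phi)\le\eta$. Let $V=N^k/h\ge1$. We claim that {\em for every $\eta>0$ and
every nonzero starting profile $u$,}
\begin{equation}
\avg{\text{time of first visit to }U_\eta}_Q\le C_\eta V(u).
\label{rec}
\end{equation}
By \req{drift} and \req{h},
\begin{equation}
\avg{V(u_1)}_Q\le\tfrac12V(u)+C\,m(u)^k/h(u)\le\tfrac12V(u)+C .
\label{V}
\end{equation}
Let $K=\{u\ne0:N(u)\le Mm(u)\}$. For large $M$ the middle expression in \req{V} is
at most $3V(u)/4$ outside $K$. There $V$ loses at least $1/4$ per step on average,
so the mean time to reach $K$ is at most $4V(u)$. On $K$ the function $V$ is
bounded, and by \req{V} so is $\avg{V(u_j)}_Q$, uniformly in $j$. It is thus enough
to find $J$ such that $Q(u_J\in U_\eta)$ is bounded below for $u\in K$. Then
\req{rec} follows by repeating trials of $J$ steps, each followed by a return to
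$K$ of bounded mean duration.

Translate and scale $u\in K$ so that $u(0)=m(u)=1$, and let $t=JL$. Split
$u=u'+u''$, where $u'$ is the restriction of $u$ to $|i|\le R_0+t$. Let $E$ be the
event that in the first $t$ layers all factors at sites $|i|\le R_0+2t$ are within
$\eps$ of the entries of $\Delta_{R_0}$. Its probability is positive and does not
depend on $u$. Take $J$ large and then $\eps$ small. By \req{pf}, on $E$ the profile
$\mu^{-t}u'_J$ is then as close as we wish to $c_{R_0}(u')\phi$, uniformly in $u$.
Here $c_{R_0}(u')\ge c_{R_0}(\delta_0)>0$.

Paths starting in the support of $u''$ cannot reach the cube $|i|\le R_0$ by time
$t$. Given $E$, each factor they meet is either unconditioned or at most $a+\eps$.
These factors are stochastically dominated by independent copies of $f+\eps$. For
small $\eps$, \req{drift} and continuity in $\eps$ show that the conditional mean of
$N(u''_J)$ is at most $M$. So with probability at least $\Prob(E)/2$, the event $E$
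occurs and $N(\mu^{-t}u''_J)\le2M\mu^{-qt}$. As $\mu>1$, this puts $u_J$ in $U_\eta$
if $J$ was taken large enough. On the same event
$u_J(0)\ge[(1-\alpha)(b-\eps)]^t$, so by \req{h} the weight $h(u_J)/h(u)$ is bounded
below. This proves \req{rec}.

We also need a simpler fact: {\em for every profile $u$ and every $R$, the profile
$uT_R^L$ lies in the support of the law of $uA$.} To check it, take a finitely
supported restriction $u'$ of $u$ with $N(u-u')$ small. Condition the finitely many
factors that $u'$ can reach to be close to the entries of $\Delta_R$. Then $u'A$ is
close to $u'T_R^L$. Both $N((u-u')T_R^L)$ and the conditional mean of $N((u-u')A)$
are at most $CN(u-u')$, with $C$ independent of $u'$.

\medskip
We can now prove that the limit \req{main} exists. Fix $\beta>0$. Let $\chi$ be the
continuous function that vanishes on $[0,1]$, equals $1$ on $[1+\beta,\infty)$, and
is linear in between. Put
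\[
F_x(u)=x^\kappa\avg{\chi(S(u)^q/x^q)} .
\]
This function is translation invariant, and $F_x(ru)=r^\kappa F_{x/r}(u)$. Use
\req{weak}, together with $|S(u)^q-S(v)^q|\le S(|u-v|)^q$ and the event
$E=\{S(u+v)>x\}$. Uniformly in $x$, this gives
\begin{equation}
F_x(u)\le CN(u)^k,\qquad |F_x(u)-F_x(v)|\le CN(u-v)\,N(u+v)^{k-1}.
\label{lip}
\end{equation}
Removing the first block $Y_0$ from $S(u)$ leaves a variable distributed as $S(uA)$,
with $A$ independent of $S$. By H\"older's inequality with exponent $2k$ and
\req{weak}, for fixed $u$,
\begin{equation}
0\le F_x(u)-\avg{F_x(uA)}\le Cx^{\kappa-q}\avg{Y_0^q;\,S(u)>x}=O(x^{-q/2}).
\label{harm}
\end{equation}

Let $H(u)=\limsup_{x\to\infty}F_x(u)$ and $\ell=H(\phi)/h(\phi)$. The function $H$ is
continuous, translation invariant and homogeneous of degree $\kappa$. By \req{lip},
\req{harm} and Fatou's lemma, $H(u)\le\avg{H(uA)}$. Iteration gives
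$H(u)\le C\avg{N_j^k}=Ch(u)\avg{V(u_j)}_Q$. Letting $j\to\infty$ and using \req{V},
we find $H\le Ch$. So $H/h$ is a bounded submartingale under $Q$. Stop it at the first
visit to $U_\eta$ and let $\eta\to0$. The result is
\begin{equation}
H(u)\le\ell\,h(u)\quad\text{for every profile }u.
\label{upper}
\end{equation}

For the matching lower bound we first show that $F_x(\phi)$ stays near its upper
limit over arbitrarily long ranges of scales: {\em for all $\eps>0$ and $W>1$ there
is a $y>0$ with}
\begin{equation}
F_x(\phi)\ge(\ell-\eps)\,h(\phi)\quad\text{for all }x\in[y/W,\,yW].
\label{window}
\end{equation}
Choose $x_n\to\infty$ with $F_{x_n}(\phi)\to\ell h(\phi)$. By \req{lip} we may assume
that $F_{x_n}$ converges to a function $G$, uniformly on compact sets. This limit
obeys \req{lip}, and $G(u)=\avg{G(uA)}$ by \req{harm}. By \req{upper} the continuous
function $\ell h-G$ is nonnegative, and it vanishes at $\phi$. If it vanishes at $u$,
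it vanishes almost surely at $uA$, hence on the support of the law of $uA$. Its zero
set is therefore invariant under every $T_R^L$.

Since $\mu_R<b$ and $\mu_R\to b$, we can choose $R,R'$ with
$\rho=\ln(\mu_{R'}/\mu_R)$ positive and arbitrarily small. Let $t_1,t_2,t_3$ be
multiples of $L$. By \req{pf}, the zero set contains
\[
\phi\,T_R^{t_1}T_{R'}^{t_2}T_{R_0}^{t_3}
=c_*\,\mu_R^{t_1}\mu_{R'}^{t_2}\mu^{t_3}\,v,\qquad
c_*=c_R(\phi)\,c_{R'}(\phi_R)\,c_{R_0}(\phi_{R'})>0,
\]
where $N(v-\phi)\le\rho$ once all three times exceed some threshold. Fix $t_3$. At
given $t_1+t_2$ the logarithms of the prefactors form an arithmetic progression of
step $L\rho$, whose length grows linearly with $t_1+t_2$. Raising $t_1+t_2$ by $L$
moves its first term by $L\ln\mu_R>0$. The progressions thus eventually overlap, and
every large real number is within $L\rho$ of one of their terms. Since $\rho$ is
arbitrary, the zero set contains profiles $rv_r$, for all large $r$, with
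$v_r\to\phi$ as $r\to\infty$. By \req{lip} and the continuity of $h$,
\[
r^{-\kappa}G(r\phi)\to\ell\,h(\phi)\qquad(r\to\infty).
\]
Finally, $F_{x_n/r}(\phi)=r^{-\kappa}F_{x_n}(r\phi)$ tends to $r^{-\kappa}G(r\phi)$
uniformly for $r\in[r_0/W,r_0W]$. Taking first $r_0$ and then $n$ large gives
\req{window} with $y=x_n/r_0$.

It remains to show that the chain does not skip such a range. Given $\eps>0$, use
\req{lip} to choose $\eta$ so that $N(v-\phi)\le\eta$ implies
\[
\tfrac12\le\frac{h(v)}{h(\phi)}\le2,\qquad
\Big|\frac{F_x(v)}{h(v)}-\frac{F_x(\phi)}{h(\phi)}\Big|\le\eps\quad\text{for all }x.
\]
Start at $w$, let $\sigma$ be the passage time of the level $z\ge1$, and let $\sigma'$
be the first visit to $U_\eta$ at or after $\sigma$. Up to a translation
$u_{\sigma'}=rv$ with $N(v-\phi)\le\eta$. Then $\ln(r/z^{1/q})$ is tight under $Q$,
uniformly in $z$, for the following reasons. By \req{h} and \req{pass},
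$h(u_\sigma)/z^k$ is bounded below and has bounded mean, and $V(u_\sigma)$ has bounded
mean. By \req{rec}, $\sigma'-\sigma$ has bounded mean too. Lastly, $\ln h$ changes by
a tight amount in a bounded number of steps, since from any $u$ one has
$\avg{h(u)/h(u_j)}_Q\le1$ and, by \req{drift}, $\avg{h(u_j)/h(u)}_Q\le C^jV(u)^2$.

We may therefore choose $W$, independent of $z$, so that $r/z^{1/q}\in[1/W,W]$ with
$Q$-probability at least $1-\eps$. Take $y$ from \req{window}, and for any $x\ge y$ put
$z=(x/y)^q$. With probability at least $1-\eps$ the number $x/r$ then lies in
$[y/W,yW]$, and in that case
\[
F_x(u_{\sigma'})/h(u_{\sigma'})=F_{x/r}(v)/h(v)\ge\ell-2\eps .
\]
By the first inequality in \req{harm}, $F_x/h$ is a nonnegative supermartingale under
$Q$. Hence $F_x(w)/h(w)\ge(1-\eps)(\ell-2\eps)$ for all $x\ge y$. Together with
\req{upper} this proves $F_x(w)\to\ell h(w)$.

By the definition of $\chi$, the lower and upper limits of $x^\kappa\Prob(S(w)>x)$
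both lie between $\ell h(w)$ and $(1+\beta)^k\ell h(w)$. They are positive and finite
by \req{order}, and $\beta$ is arbitrary, so they coincide. This completes {\em i)},
and with it {\em iii)}.

\medskip
We finally compute the amplitude for $\avg f=1$. Here $\Lambda(1)=0$, so $\kappa=1$.
Normalize $\sum_iw(i)=1$, and put $Z^w_t=w\Pi_t\one$ and $S_t=Z^w_0+\dots+Z^w_t$. We
use the size-biasing construction of Birkner \cite{birkner}. Run a walk $I_t$ with
kernel $p$ and initial law $w$. Draw the factors on its path from the law $fP(f)$,
and all others from $P(f)$. Denote the resulting average by $\avg\cdot_*$. Summing
over paths shows that the first $t$ layers then have density $Z_t^w$ with respect to
their original law. Let $\nu_x$ be the number of $t\ge0$ with $S_t\le x$. Averaging
\[
\sum_{t\ge0}Z^w_t1_{\{S_t\le x\}}\le\min(S(w),x)\le1+\sum_{t\ge1}Z^w_t1_{\{S_{t-1}\le x\}}
\]
gives $\avg{\nu_x}_*\le\avg{\min(S(w),x)}\le1+\avg{\nu_x}_*$. Integrating the tail
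\req{main}, we find
\begin{equation}
C_w=\lim_{x\to\infty}\avg{\nu_x}_*/\ln x .
\label{amp}
\end{equation}

Let $g_{t,t'}$ be the logarithm of the $(I_t,I_{t'})$ entry of
$pD_{t+1}\cdots pD_{t'}$. This family is integrable and superadditive. It is a
function of the steps of the walk and of the layers seen from the walker, which are
independent and identically distributed in time. The difference
$\avg{Z_t\ln Z_t}-\avg{g_{0,t}}_*$ is the mean entropy of a distribution on at most
$(2t+1)^d$ sites, so it lies between $0$ and $d\ln(2t+1)$. By Kingman's theorem and
\req{gup}, the limit $\gamma$ in \req{zipf} exists, $0\le\gamma<\avg{f\ln f}$, and
$g_{0,t}/t\to\gamma$ almost surely and in mean.

Given the first $t$ layers, the pair $(I_0,I_t)$ has at most $Ct^d$ possible values,
and the realized one has probability $w(I_0)e^{g_{0,t}}/Z^w_t$. This quantity falls
below $t^{-d-2}$ with probability at most $Ct^{-2}$. By the Borel--Cantelli lemma,
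$t^{-1}\ln Z^w_t\to\gamma$ almost surely. Hence $t^{-1}\ln S_t\to\gamma$ and
$\nu_x/\ln x\to1/\gamma$. Fatou's lemma in \req{amp} gives $C_w\ge1/\gamma$, which also
shows that $\gamma>0$.

For the opposite bound fix $t$ with $\avg{g_{0,t}}_*>0$. Then $\ln Z^w_{jt}$ is at least
a constant plus a sum of $j$ independent copies of $g_{0,t}$. The elementary renewal
theorem \cite{gut} states that the mean time for a random walk with positive finite
drift to pass a high level is asymptotic to the level divided by the drift. So
$C_w\le t/\avg{g_{0,t}}_*$, and letting $t\to\infty$ gives $C_w=1/\gamma$. Taking $w$
uniform on $\Omega$ proves \req{zipf}.

\medskip
To summarize, throughout the pinned phase the stationary state of \req{dyn} has an
exact power-law tail, with exponent fixed by $\Lambda(\tau-1)=0$. On the square
lattice with $\avg f=1$ this establishes the value $\tau=2$ proposed in \cite{mmz}
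for every $0<\alpha<1$. Diffusion leaves that exponent unchanged, removes the
log-periodic oscillations, and raises the amplitude to $s/\gamma$. The depinning point
itself and the periodic case $\alpha=1$ are not covered.

\end{document}
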